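# Resonances along Irrotational Darwin-Riemann and Roche-Riemann Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** An irrotational binary sequence is usually regarded as dynamically stable until its angular momentum reaches a minimum. Eriguchi and Uryū used this criterion to separate stiff stars, which are disrupted, from soft stars, which overflow their Roche lobes first. In this paper we prove two theorems which show how resonances with stellar oscillations change this picture.

For incompressible Roche-Riemann and Darwin-Riemann ellipsoids of any mass ratio, the dynamically unstable models form an open and dense part of the whole sequence. Every interval of the sequence contains instability windows of every sufficiently large harmonic degree.

For the exact compressible equations with polytropic index $0<n<3$ and a light companion, we prove an energy gap at a dense set of orbital frequencies. A sequence with ordinary tidal deformation cannot cross such a frequency with decreasing angular momentum, however soft the star is within this range.

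## §1. Irrotational sequences of compact binary star systems

### 1.1 Quasi-stationary evolution

Gravitational radiation shrinks the orbit of a compact binary slowly compared with the orbital period. The inspiral is therefore modelled by a sequence of equilibria with fixed masses $M_1,M_2$ and decreasing separation $A$. Neutron star matter has too little viscosity to synchronize the spins [2], so the appropriate equilibria are irrotational.

The outcome of the inspiral is read off from the critical states along this sequence [1,3]. We ask two questions about this procedure: 1) whether the models before the first critical state are really stable, and 2) whether a sequence of exact solutions can reach mass overflow with monotonically decreasing angular momentum.

### 1.2 Basic equations

We set the gravitational constant to unity. The origin is the center of mass of star 1, and the axes rotate with the orbital angular velocity $\boldsymbol\Omega=\Omega\mathbf e_3$. The companion lies at $A\mathbf e_1$. The velocity relative to non-rotating axes is $\mathbf u=\nabla\Psi$, and $\mathbf v=\mathbf u-\boldsymbol\Omega\times\mathbf x$. An equilibrium satisfies

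$$
\nabla\cdot(\rho\mathbf v)=0,\qquad h+\Phi+\Phi_{\rm t}+\tfrac12|\mathbf u|^2-(\boldsymbol\Omega\times\mathbf x)\cdot\mathbf u={\rm const}. \tag{1.1}
$$

Here $h$ is the enthalpy, $\Phi$ is the potential of star 1 and $\Phi_{\rm t}$ is the tidal potential. On the surface, $h=0$ and $\mathbf v$ is tangential.

Along a differentiable sequence, the total energy $E$ and angular momentum $J$ obey the first law [3,4]

$$
dE=\Omega\,dJ. \tag{1.2}
$$

Indeed, vary $E-\Omega J$ at fixed $\Omega$. The terms in $\delta\Psi$ and $\delta\rho$ vanish by (1.1), since the mass and the center of mass are fixed. The orbital terms vanish by the balance of forces.

## §2. Critical states along an irrotational sequence

### 2.1 Turning point and mass overflow state

At the *turning point* $A_{\rm dyn}$, both $J$ and $E$ have a minimum. At the *mass overflow state* $A_{\rm OF}$, the star fills its Roche lobe. The classification in Ref. [1] depends on which of them is met first.

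### 2.2 Resonant states and instability windows

A mode of a spherical star with frequency $\omega$, degree $l$ and azimuthal number $m$ is stationary in the rotating frame when $m\Omega=\omega$. We call this a *resonant state*. Surface modes have $\omega\propto\sqrt l$ for large $l$, and $m$ can be as large as $l$. Resonances therefore occur at all separations.

In a deformed star, the two standing waves of a resonant pair may become neutral at different separations. We call the unstable region between them an *instability window*. The main difficulty is to prove that the windows are open. For $m\sim\sqrt l$, the coupling between $m$ and $-m$ is not detected at any finite order of an expansion in $1/l$.

## §3. Earlier results for binary star systems

### 3.1 Ellipsoidal configurations

Roche-Riemann ellipsoids were introduced by Aizenman [5]. Lai, Rasio and Shapiro [3] constructed Darwin-Riemann ellipsoids of arbitrary mass ratio. They showed that instability to *ellipsoidal* perturbations begins at the turning point.

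Higher harmonics have mainly been studied for single Riemann ellipsoids. Chandrasekhar [6] treated third harmonics, and Lebovitz [7] found narrow unstable bands of third harmonics in a compressible version. Lebovitz and Lifschitz [8] computed instabilities of higher degree and found short-wavelength vortical instabilities. Labarbe [9] has recently studied a polynomial family of modes of arbitrary degree. We know of no earlier proof that the unstable models are dense along an irrotational sequence.

The mechanism which we use is a collision of modes with opposite signs of energy [10]. The closest analogues known to us are the opening of all gaps in Mathieu's equation [11] and the infinitely many instability isolas of small Stokes waves [12]. Our proof does not assume a small deformation.

### 3.2 Compressible configurations

Eriguchi and Uryū [1] solved the exact equations numerically for $p\propto\rho^{1+1/n}$. For identical stars they found a turning point before overflow only when $n<n_{\rm cr}\approx0.7$. For a point-mass companion, $n_{\rm cr}$ depends on the mass ratio. Later semi-analytic and spectral work refined these sequences [13].

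Tidal resonances are well known in linear theory [14]. In §5 we show that an obstruction at resonance survives in the nonlinear equations.

## §4. Dynamical instability of irrotational ellipsoids

### 4.1 Equilibrium sequences

We use the incompressible model of Ref. [3], in which the interaction of the stars is truncated at the monopole–quadrupole terms. The companion may be a point mass or a second fluid star. Then

$$
\Phi_{\rm t}=-\tfrac12\mu(2x_1^2-x_2^2-x_3^2),\qquad \mu=M_2/A^3 .
$$

The angular velocity is given by Kepler's law with quadrupole corrections.

Normalize the semi-axes by $a_1a_2a_3=1$. Inside the star,

$$
\Phi=\sum\alpha_ix_i^2+{\rm const},\qquad h=\frac g2\Big(1-\sum \frac{x_i^2}{a_i^2}\Big),\qquad \Psi=\kappa x_1x_2,\qquad \kappa=\Omega\frac{a_1^2-a_2^2}{a_1^2+a_2^2},
$$

where the $\alpha_i>0$ are analytic functions of the axes [6]. The flow in the rotating frame is

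$$
\mathbf v=\Lambda\Big(\frac{a_1}{a_2}x_2,\,-\frac{a_2}{a_1}x_1,\,0\Big),\qquad \Lambda=\frac{2a_1a_2}{a_1^2+a_2^2}\,\Omega .
$$

Equation (1.1) reduces to

$$
\frac g{a_1^2}=2\alpha_1-2\mu+\kappa^2-2\Omega\kappa,\qquad
\frac g{a_2^2}=2\alpha_2+\mu+\kappa^2+2\Omega\kappa,\qquad
\frac g{a_3^2}=2\alpha_3+\mu. \tag{4.1}
$$

These equations are nondegenerate at the sphere. By the *sequence* we mean the real-analytic curve of solutions which starts from spheres at $A=\infty$. The third equation gives $g>0$. The first two exclude $a_1=a_2$, so we may take $a_1>a_2$.

Define

$$
w(\theta)=(a_1^2\sin^2\theta+a_2^2\cos^2\theta)^{1/2},\qquad
\Theta(\theta)=\frac1\Lambda\int_0^\theta\sqrt{gw}\,d\theta',\qquad F=\frac2\pi\Theta\Big(\frac\pi2\Big). \tag{4.2}
$$

The number $F$ is analytic along the sequence and tends to infinity as $A\to\infty$. Hence it is not constant on any interval.

### 4.2 Perturbation equations and the result

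Write the perturbed surface as $\sum x_i^2/a_i^2=1+2\eta$, and let $\psi$ be the surface value of $\delta\Psi$. We regard both as functions on the unit sphere through $x_i=a_i\hat x_i$. On this sphere $\mathbf v\cdot\nabla=-\Lambda\partial_\varphi$.

Let $Nf$ be the value of $\sum(x_i/a_i^2)\partial_i$ on the interior harmonic extension of $f$. Let $-N_{\rm e}f$ be its value on the exterior extension. The jump condition for the potential gives

$$
-\delta\Phi=U\eta,\qquad U=4\pi\rho\,(N+N_{\rm e})^{-1}.
$$

The condition $h=0$ on the new surface gives $\delta h=g\eta$. The kinematic and Bernoulli conditions thus become

$$
(\partial_t-\Lambda\partial_\varphi)\eta=N\psi,\qquad(\partial_t-\Lambda\partial_\varphi)\psi=-(g-U)\eta. \tag{4.3}
$$

We use two classical facts about Laplace's equation [15]. Put $b_i=(a_i^2+\xi)^{1/2}$, $x_i=b_i\hat x_i$ and $d\tau=d\xi/(2b_1b_2b_3)$, with $\tau=0$ at $\xi=0$.

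1) The interior and exterior extensions of a spherical harmonic of degree $l$ remain of degree $l$ in $\hat{\mathbf x}$ on every confocal ellipsoid.

2) On this space Laplace's equation is

$$
\partial_\tau^2f=\big[\mathcal L+l(l+1)\xi(\tau)\big]f,\qquad \mathcal L=\sum a_i^2L_i^2, \tag{4.4}
$$

where the $L_i$ are the angular momentum operators. At $\tau=0$ we have $\partial_\tau=\sum(x_i/a_i^2)\partial_i$.

Thus (4.3) closes for each $l$. A perturbation with $l\ge3$ changes no mass moment of order two or less. It leaves the orbit and the companion unperturbed, and so it solves the linearized equations of the whole binary. It also remains irrotational.

**Theorem 1.** *Take any mass ratio and any nontrivial compact interval of the irrotational Roche-Riemann or Darwin-Riemann sequence. There are constants $c,C,l_0>0$ such that, for every $l\ge l_0$, the interval contains at least $c\sqrt l$ disjoint nonempty open sets on which (4.3) has a solution of degree $l$ proportional to $e^{\sigma t}$ with $\sigma>0$. Each of these sets contains a model with $\sigma\ge e^{-C\sqrt l}$.*

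*In particular, the dynamically unstable models contain an open dense subset of the sequence. A residual set of models is unstable for infinitely many $l$.*

The last sentence follows from the first part by Baire's theorem. In the rest of §4 we prove the first part. The letters $c,C$ denote positive constants, uniform on the interval, and $l$ is large.

Restrict (4.3) to the harmonics $Y_{lm}$ with odd $m$. This space is invariant, by reflection symmetry in the orbital plane, and has even dimension $d$. Put $D=L_3={\rm diag}(m)$ and

$$
Q=g-U-\Lambda^2DN^{-1}D. \tag{4.5}
$$

The generator $\mathcal A$ of (4.3) is a real operator, and block elimination gives $\det\mathcal A=\det N\det Q$. Since $N$ is positive definite, $\det Q<0$ implies that $\det(\sigma-\mathcal A)$ changes sign for $\sigma>0$. It therefore suffices to find models for which $Q$ is invertible and has an odd number of positive eigenvalues.

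### 4.3 Sign properties of the surface operators

Use the basis $(-1)^{(m-1)/2}Y_{lm}$. In this basis $\mathcal L$ is tridiagonal, with

$$
\begin{aligned}
\mathcal L(m,m)&=\tfrac12(a_1^2+a_2^2)\,[l(l+1)-m^2]+a_3^2m^2,\\
\mathcal L(m+2,m)&=-\tfrac14(a_1^2-a_2^2)\sqrt{[l(l+1)-m(m+1)]\,[l(l+1)-(m+1)(m+2)]}.
\end{aligned} \tag{4.6}
$$

Its off-diagonal entries are nonpositive, and it commutes with the reflection $m\to-m$.

Fix a small $\tau_0>0$, so that $P_\pm(\tau)=\mathcal L+l(l+1)\xi(\pm\tau)$ has its spectrum in $[cl^2,Cl^2]$ for $0\le\tau\le\tau_0$. Define matrices by

$$
Y_\pm''=P_\pm Y_\pm,\qquad Y_\pm(0)=1,\qquad Y_\pm(\tau_0)=0,\qquad N_\pm=-Y_\pm'(0).
$$

These matrices are functions of $\mathcal L$.

By the maximum principle, the true harmonic extensions have norm at most $C\sqrt l\,\|f\|$ at $\tau=\pm\tau_0$. A solution of (4.4) which vanishes at $\tau=0$ grows at least like $\sinh(cl|\tau|)$. Hence $N-N_-$ and $N_{\rm e}-N_+$ are $O(e^{-cl})$. We put

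$$
K=N_-^{-1},\qquad\tilde U=4\pi\rho\,(N_-+N_+)^{-1},\qquad\tilde Q=g-\tilde U-\Lambda^2DKD.
$$

Then $Q-\tilde Q=O(e^{-cl})$.

We identify a vector $f$ with the $\pi$-antiperiodic function $\sum f_me^{im\theta}$, so that $D=-i\partial_\theta$. On the indices $|m|>l$ we extend $\mathcal L/l^2$, $N_-/l$ and $lK$ by the constants $a_1^2$, $a_1$ and $1/a_1$.

**Lemma 1.**

*(a) $N_\pm=\mathcal L^{1/2}+O(1)$ in norm. In particular $\|K\|,\|\tilde U\|\le C/l$. Moreover,*

$$
\|(N_-/l-w)f\|+\|(lK-w^{-1})f\|\le C\big(l^{-1}\|f\|+l^{-2}\|D^2f\|\big). \tag{4.7}
$$

*(b) Entry by entry, $0\le\tilde U\le2\pi\rho K$, and*

$$
K(i,j)K(j,k)\le K(i,k)K(j,j). \tag{4.8}
$$

*(c) $K(i,k)\le Ce^{-c(i-m)}K(m,k)$ whenever $k\le m\le i$.*

*(d) If $0<m=O(\sqrt l)$, then $K(m,-m)\ge e^{-C\sqrt l}$.*

*Proof.* (a) Let $z$ be an eigenvalue of $\mathcal L$ and $y$ the corresponding eigenvalue of $Y_\pm$. Let $y_0$ solve the same boundary value problem with $\xi=0$. Both lie between $0$ and $e^{-cl\tau}$. The Wronskian identity gives

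$$
-y'(0)-\sqrt z\coth(\sqrt z\,\tau_0)=l(l+1)\int_0^{\tau_0}\xi(\pm\tau)\,y\,y_0\,d\tau=O(1).
$$

This proves the first assertion.

By (4.6), $\|(\mathcal L/l^2-w^2)f\|$ is bounded by the right side of (4.7). Insert this bound in the resolvent identity, and use

$$
x^{-1/2}=\frac1\pi\int_0^\infty\frac{dz}{\sqrt z\,(x+z)}
$$

and the corresponding formula for $x^{1/2}$. Since $\|D^2(w^2+z)^{-1}f\|\le C(1+z)^{-1}\|D^2f\|$, the integrals converge and give (4.7).

(b) Suppose that a vector function satisfies $-f''+P_\pm f\ge0$ componentwise and is nonnegative at both ends. Multiplying by its negative part and integrating shows that $f\ge0$, because $P_\pm$ is positive definite with nonpositive off-diagonal entries. Hence $Y_\pm\ge0$ entrywise. Also

$$
(-\partial_\tau^2+P_-)(Y_--Y_+)=(P_+-P_-)Y_+\ge0,
$$

so $Y_-\ge Y_+$. Differentiating at $\tau=0$, we find that $N_\pm$ have nonpositive off-diagonal entries and that $N_+-N_-\ge0$ entrywise.

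A positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse. Thus $K\ge0$ and $\tilde U\ge0$, and

$$
2\pi\rho K-\tilde U=\tfrac12K(N_+-N_-)\tilde U\ge0 .
$$

Inequality (4.8) is the known path inequality for such inverses [16]. The vector $K(\cdot,k)-K(\cdot,j)K(j,k)/K(j,j)$ vanishes at $j$, and its image under $N_-$ is nonnegative at all other indices. It is therefore nonnegative.

(c) Let $\beta_r,\phi_r$ be the eigenvalues and normalized eigenfunctions of $-\partial_\tau^2+l(l+1)\xi(-\tau)$ with $\phi'(0)=\phi(\tau_0)=0$. The expansion of the Green function gives

$$
K=\sum_r\phi_r(0)^2B_r^{-1},\qquad B_r=\mathcal L+\beta_r .
$$

Every $B_r$ has its spectrum above $cl^2$. Let $B_r'$ be its block with indices greater than $m$. Since $B_r$ is tridiagonal, for $k\le m<i$ we have

$$
B_r^{-1}(i,k)=|\mathcal L(m+2,m)|\;B_r'^{-1}(i,m+2)\;B_r^{-1}(m,k).
$$

We now use the Combes–Thomas argument [17]. Conjugation by $e^{c'D}$ changes $B_r'$ by only $O(c'l^2)$. For small $c'$ this gives $B_r'^{-1}(i,m+2)\le Cl^{-2}e^{-c'(i-m)}$, uniformly in $r$. Summing over $r$ proves (c).

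(d) The function $w$ increases strictly on $[0,\pi/2]$, so its $\cos2\theta$ coefficient is negative. By (4.7), $N_-(j+2,j)\le-cl$ for $|j|=O(\sqrt l)$. Row $j+2$ of $N_-K=1$ then gives $K(j+2,k)\ge cK(j,k)$. Iterate this inequality, starting from $K(-m,-m)\ge c/l$. ∎

### 4.4 Shape of a nearly neutral mode

Put $\epsilon=l^{-1/2}$ and

$$
m_*=\Theta'(0)/\epsilon=\sqrt{ga_2l}\,/\Lambda .
$$

Let $m_1$ be the odd integer in $[m_*-4,\,m_*-2)$.

**Lemma 2.** *Let $\tilde Q\eta=\lambda\eta$ with $|\lambda|\le1/l$, where $\eta$ is a real unit vector, even or odd in $m$. After a possible change of sign,*

$$
\eta(\theta)=c_0\,w^{1/4}\big(e^{i\Theta/\epsilon}\pm e^{-i\Theta/\epsilon}\big)+O(\epsilon),\qquad|\theta|\le\pi/2, \tag{4.9}
$$

*where $c\le c_0\le C$ and the sign is that of the parity. Moreover,*

$$
\eta_m\ge c\,l^{-1/6}\qquad\text{for}\quad m_1\le m\le m_1+(\log l)^2. \tag{4.10}
$$

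*Proof.* Put $\psi=\epsilon^{-1}\Lambda KD\eta$. Then

$$
\epsilon\Lambda D\eta=(N_-/l)\psi,\qquad\epsilon\Lambda D\psi=(g-\tilde U-\lambda)\eta .
$$

Pairing the first equation with $\psi$ and using the second gives $\|\psi\|\le C$. Hence $\|\epsilon D\eta\|\le C$. Apply $\epsilon D$ to the second equation. Since $\|D\|\le l$ and $\|\tilde U+\lambda\|\le C/l$, we obtain $\|\epsilon^2D^2\psi\|\le C$. Now (4.7) yields

$$
-i\epsilon\Lambda\eta'=w\psi+O(\epsilon^2),\qquad-i\epsilon\Lambda\psi'=g\eta+O(\epsilon^2),
$$

with errors measured in $L^2$.

The homogeneous system has no turning point in $\theta$. By the Liouville–Green theorem [18], it has a fundamental matrix which is bounded together with its inverse, and whose first row is $w^{1/4}e^{\pm i\Theta/\epsilon}+O(\epsilon)$. By variation of constants, the errors contribute $O(\epsilon)$ uniformly. The two exponentials are orthogonal up to $O(\epsilon)$. Reality, parity and normalization therefore give (4.9).

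Next we evaluate

$$
\eta_m=\frac1\pi\int_{-\pi/2}^{\pi/2}\eta\,e^{-im\theta}d\theta .
$$

The second exponential in (4.9) has no stationary point and contributes $O(\epsilon)$. In the first, we regard $e^{-i(m-m_*)\theta}$ as part of the amplitude. The phase $[\Theta(\theta)-\Theta'(0)\theta]/\epsilon$ is stationary only at $\theta=0$. There it behaves like $\beta\theta^3/\epsilon$, with $\beta>0$ because $a_1>a_2$. The derivatives of the amplitude are bounded by powers of $\log l$. Stationary phase [18] gives

$$
\eta_m=\frac{\sqrt3\,\Gamma(4/3)}{\pi}\,c_0\,a_2^{1/4}\Big(\frac\epsilon\beta\Big)^{1/3}\big(1+o(1)\big).
$$

This proves (4.10). ∎

### 4.5 Splitting of the neutral states

We now show that two modes cannot be neutral together. As in the theory of double wells [19], we express the splitting by an interaction term between $m>0$ and $m<0$. Lemma 1 lets us determine the sign of this term without evaluating it.

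**Lemma 3.** *For a sufficiently large constant $C_1$, the matrix $\tilde Q$ has at most one eigenvalue, counted with multiplicity, in $[-\delta_l,\delta_l]$, where $\delta_l=e^{-C_1\sqrt l}$.*

*Proof.* Suppose that there are two. Choose real orthonormal eigenvectors of definite parity. By (4.9), two vectors of the same parity would be nearly parallel. Hence one is even and the other is odd.

*Step 1: the inner block is positive.* If $f$ is supported in $|m|<m_1$, then (4.7) and $w\ge a_2$ give

$$
\langle f,\tilde Qf\rangle\ge g\Big(1-\frac{m_1^2}{m_*^2}-\frac Cl\Big)\|f\|^2\ge c\,l^{-1/2}\|f\|^2. \tag{4.11}
$$

*Step 2: the couplings can be made positive.* Conjugate by $S={\rm diag}({\rm sgn}\,m)$. This interchanges the two parities and leaves the components with $m>0$ unchanged. We have

$$
S\tilde QS=g-T,\qquad T=\Lambda^2|D|K|D|+S\tilde US.
$$

Choose $k_0$, independent of $l$, with $\Lambda^2k_0^2\ge8\pi\rho$. By Lemma 1(b), $|T(i,j)|\le C|ij|K(i,j)$ for all indices. If $|i|,|j|>k_0$, then $T(i,j)$ lies between $\frac34$ and $\frac54$ times $\Lambda^2|ij|K(i,j)$.

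Eliminate the indices $Z=\{|m|\le k_0\}$ by a Schur complement. This replaces $T$ by

$$
T^\circ=T+\sum_{r\ge1}g^{-r}\,T_{\cdot Z}\,T_{ZZ}^{\,r-1}\,T_{Z\cdot}.
$$

By (4.8) and $K(j,j)\le C/l$, the $(i,j)$ entry of the $r$th term is at most $(C/l)^r|ij|K(i,j)$ in modulus. Therefore

$$
\tfrac12\Lambda^2|ij|K(i,j)\le T^\circ(i,j)\le2\Lambda^2|ij|K(i,j),\qquad|i|,|j|>k_0. \tag{4.12}
$$

*Step 3: the interaction matrix.* Next eliminate $X=\{k_0<|m|<m_1\}$. The block $g-T^\circ_{XX}$ is positive definite by (4.11), and its off-diagonal entries are nonpositive. Its inverse is therefore nonnegative.

In the final Schur complement, let $H$ be the block with both indices at least $m_1$. The entry joining $i\ge m_1$ to $-j\le-m_1$ is $-V(i,j)$, where

$$
V(i,j)=T^\circ(i,-j)+\big[T^\circ_{\cdot X}(g-T^\circ_{XX})^{-1}T^\circ_{X\cdot}\big](i,-j)\ge0 .
$$

Both $H$ and $V$ are symmetric. Lemma 1(c) and (4.12) give $T^\circ(i,k)\le Ce^{-c(i-m_1)}T^\circ(m_1,k)$ for $k<m_1\le i$. Apply this to each index of $V$ in turn, and use Lemma 1(d). We obtain

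$$
V(i,j)\le Ce^{-c(i+j-2m_1)}V(m_1,m_1),\qquad V(m_1,m_1)\ge e^{-C\sqrt l}. \tag{4.13}
$$

*Step 4: the contradiction.* Let $x$ and $y$ be the parts with $m\ge m_1$ of the even and the odd eigenvector of $g-T$. By (4.11) and $\|\tilde Q\|\le Cl$, both $(H-V)x$ and $(H+V)y$ have norm $O(l^{3/2}\delta_l)$. Hence

$$
2\langle y,Vx\rangle=\langle(H+V)y,x\rangle-\langle y,(H-V)x\rangle=O(l^{3/2}\delta_l).
$$

On the other hand, (4.10) shows that all terms of $\langle y,Vx\rangle$ with $i,j\le m_1+(\log l)^2$ are nonnegative. Keep the term $i=j=m_1$, and bound the terms outside this range by (4.13). This gives

$$
\langle y,Vx\rangle\ge V(m_1,m_1)\big(c\,l^{-1/3}-Ce^{-c(\log l)^2}\big)\ge e^{-C\sqrt l}.
$$

The constant here does not depend on $C_1$. The two estimates are incompatible when $C_1$ is large. ∎

### 4.6 Counting of the instability windows

**Lemma 4.** *The number $\nu$ of positive eigenvalues of $\tilde Q$ is $F\sqrt l+o(\sqrt l)$.*

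*Proof.* The operator $\epsilon^2\Lambda^2Dw^{-1}D$ on $\pi$-antiperiodic functions has $F\sqrt l+O(1)$ eigenvalues below $g$, by Sturm–Liouville theory. We compare it with $\epsilon^2\Lambda^2D(lK)D+\tilde U$.

Approximate $x^{-1/2}$ by a polynomial $\Pi$, with relative error $\gamma$ on the relevant spectra. Replacing $w^{-1}$ by $\Pi(w^2)$ and $lK$ by $\Pi(\mathcal L/l^2)$ changes the quadratic forms by a relative amount $O(\gamma)$. The term $\tilde U$ is $O(1/l)$.

Both new matrices are banded. Cutting them at $|m|=C_2\sqrt l$ is therefore a perturbation whose rank is independent of $l$. For large $C_2$ the outer blocks exceed $2g$. By (4.6) the inner blocks differ by $O(1/l)$. The min–max principle gives $\nu/\sqrt l=F+O(\gamma)+o(1)$. Let $\gamma\to0$. ∎

*Proof of Theorem 1.* Let $s$ be the parameter of the sequence. Choose $s_a,s_b$ in the interval with $F(s_a)>F(s_b)$. Let $\lambda_1(s)\ge\lambda_2(s)\ge\cdots$ be the eigenvalues of $\tilde Q$. They are continuous in $s$.

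By Lemma 4 there are at least $c\sqrt l$ odd integers $k$ with $\nu(s_b)<k<\nu(s_a)$. For each of them, $\lambda_k+\lambda_{k+1}$ is positive at $s_a$ and nonpositive at $s_b$. It therefore vanishes at some $s_k$. Lemma 3 then forces

$$
\lambda_k(s_k)=-\lambda_{k+1}(s_k)>\delta_l .
$$

Since $Q-\tilde Q=O(e^{-cl})$, the matrix $Q(s_k)$ has exactly $k$ positive eigenvalues, and $\|Q^{-1}\|\le2/\delta_l$. The number $d-k$ is odd, so $\det Q<0$ and $\mathcal A$ has an eigenvalue $\sigma>0$.

The sets on which $Q$ is invertible with exactly $k$ positive eigenvalues are open, and they are disjoint for different $k$. Finally, block elimination gives $\|\mathcal A^{-1}\|\le l^C\|Q^{-1}\|$. Hence $\sigma\ge\|\mathcal A^{-1}\|^{-1}\ge e^{-C\sqrt l}$ at $s_k$. ∎

## §5. Exact equations for polytropes with a light companion

### 5.1 Energy gap at resonant states

Now let star 1 be a polytrope with $0<n<3$ and $M_1=1$. The companion is a point mass $M_2=q$. We make no assumption on the shape of the star and do not truncate the tidal field:

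$$
\Phi_{\rm t}=-\frac q{|\mathbf x-A\mathbf e_1|}+qx_1\,\partial_1\Phi(A\mathbf e_1),\qquad\Omega^2A=(1+q)\,\partial_1\Phi(A\mathbf e_1). \tag{5.1}
$$

Let $\rho_0$ be the density of the isolated star and $R$ its radius. Fix any $R_2>R_1>R$. An *equilibrium* will mean a finite-energy solution of (1.1) and (5.1), with the star contained in $|\mathbf x|\le R_1$ and with $A\ge R_2$. We use only the conservation laws of mass and momentum in integrated form.

We measure the energy from that of the isolated star:

$$
E=\frac{qA^2\Omega^2}{2(1+q)}+q\Phi(A\mathbf e_1)+\mathcal E .
$$

Here $\mathcal E$ is the excess of the kinetic, internal and self-gravitational energy of the star. To first order in $q$, two point masses have the energy $E_{\rm K}(\Omega)=-\frac12q\Omega^{2/3}$. An ordinary tidal deformation, of amplitude $O(q)$, changes this by $O(q^2)$.

**Theorem 2.** *For each $0<n<3$ there is a dense set of frequencies $\Omega_*\in(0,\infty)$, each with constants $c_*,q_*>0$, such that the following statements hold for $q<q_*$.*

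*(a) Every equilibrium with $\Omega=\Omega_*$ satisfies $E\ge E_{\rm K}(\Omega_*)+c_*q$.*

*(b) Let $0<\Omega_*^{2/3}-\Omega_-^{2/3}<c_*$. Suppose that a differentiable sequence of equilibria passes through $\Omega_-$ with $E\le E_{\rm K}(\Omega_-)+\frac12c_*q$. Then it cannot continue to $\Omega_*$ with $J$ nonincreasing.*

Part (b) follows from (a). If $J$ is nonincreasing, then so is $E$, by (1.2). But the initial energy is already below the bound in (a). We prove (a) in the next three subsections.

### 5.2 Control of the deformation by the energy

Extend $h_0={\rm const}-\Phi_0$ to negative values outside the isolated star. Let $P(h)\propto h_+^{n+1}$ be the pressure as a function of enthalpy, so that $\rho_0=P'(h_0)$. The internal energy density is $e(\rho)=np$. With $\delta\rho=\rho-\rho_0$, define

$$
\mathcal T=\tfrac12\int\rho|\mathbf u|^2,\qquad
\mathcal U=\int\big[e(\rho)-e(\rho_0)-h_0\,\delta\rho\big],\qquad
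\mathcal W=\frac1{8\pi}\int|\nabla\delta\Phi|^2 .
$$

Then $\mathcal E=\mathcal T+\mathcal U-\mathcal W$. The integrand of $\mathcal U$ is nonnegative, and it equals $e(\rho)+|h_0|\rho$ for $r>R$. Put $\mathcal D=\mathcal T+\mathcal U$.

We use two classical results for $n<3$.

1) The density $\rho_0$ is the unique minimizer of the static energy at given mass and center of mass [20].

2) The second variation

$$
\mathcal Q[\delta\rho]=\int_{r<R}\frac{|\delta\rho|^2}{P''(h_0)}-2\mathcal W[\delta\rho]
$$

is positive for every nonzero perturbation which preserves the mass and the center of mass [21].

The following lemma is a version of the stability estimate of Lin, Wang and Zhu [22], whose duality idea we follow. We include a proof which covers all $0<n<3$.

**Lemma 5.** *There is $\mathcal E_0>0$ such that $\mathcal E\le\mathcal E_0$ implies*

$$
\mathcal D\le C\mathcal E,\qquad\mathcal W\le C\|\delta\rho\|_{H^{-3/4}}^2\le C\,\mathcal U .
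$$

*Proof.* Suppose that $\mathcal E\to0$. The densities are then bounded in $L^{1+1/n}$ and have bounded supports, so the gravitational energy is continuous under weak convergence. By 1), $\rho\rightharpoonup\rho_0$. Hence $\mathcal W\to0$ and $\mathcal U\to0$. We may therefore assume that $\mathcal U$ is small.

The functions $e$ and $P$ are Legendre transforms of each other. For any test function $f$ this gives

$$
\int f\,\delta\rho\le\mathcal U+\int_{r<R_1}\big[P(h_0+f)-P(h_0)-P'(h_0)f\big]. \tag{5.2}
$$

The last integrand is at most $C(f^2+|f|^{n+1})$ for $n\ge1$, and at most $C|h_0|^{n-1}f^2$ for $n<1$. In the first case use $H^{3/4}\subset L^4$. In the second, use the trace theorem on spheres near $r=R$, where $h_0$ has a simple zero. In both cases the integral is at most $C\|f\|_{H^{3/4}}^2$ when this norm is at most one. Taking $f$ of norm $\sqrt{\mathcal U}$ proves the second assertion.

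It remains to show that $\mathcal W/\mathcal U$ stays below a constant smaller than one. Otherwise there is a sequence with $\mathcal U\to0$ and $\lim\mathcal W/\mathcal U\ge1$. By compactness, $\delta\rho/\sqrt{\mathcal U}$ has a subsequential limit $\zeta$ in $H^{-1}$. This limit preserves the mass and the center of mass, and $\mathcal W[\zeta]\ge1$.

Replace $f$ by $\sqrt{\mathcal U}f$ in (5.2). Dominated convergence gives

$$
\langle\zeta,f\rangle\le1+\tfrac12\int P''(h_0)f^2
$$

for all smooth $f$. Hence $\zeta$ is a function supported in the star, with $\int\zeta^2/P''(h_0)\le2$. Then $\mathcal Q[\zeta]\le0$ and $\zeta\ne0$, which contradicts 2). ∎

### 5.3 A dense set of tidally coupled modes

For a displacement $\nabla\chi$, put $\rho_\chi=-\nabla\cdot(\rho_0\nabla\chi)$, and let $\Phi_\chi$ be its potential. The normal modes diagonalize $\mathcal Q[\rho_\chi]$ with respect to $\int\rho_0|\nabla\chi|^2$. They satisfy

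$$
\omega^2\chi=-\frac{h_0}n\Delta\chi-\nabla h_0\cdot\nabla\chi+\Phi_\chi,\qquad r<R. \tag{5.3}
$$

Near the surface, $\rho_0\asymp(R-r)^n$ and $P''(h_0)\asymp(R-r)^{n-1}$. Thus $H^1$ with weight $\rho_0$ embeds compactly in $L^2$ with weight $P''(h_0)$, and the spectrum is discrete. By 2), $\omega^2>0$ for $l\ge2$.

For $\chi=y(r)Y_{lm}$, one integration of (5.3) from the surface gives

$$
r^2\rho_0\,y'=\int_r^R\big[r^2P''(h_0)(\omega^2y-\phi)-l(l+1)\rho_0y\big]dr,
$$

where $\Phi_\chi=\phi(r)Y_{lm}$ and $\phi\in C^1$. Repeated substitution in this formula shows that $y$ is bounded, then $C^1$, and then $C^2$ up to $r=R$.

The trial function $r^lY_{lm}$ has a Rayleigh quotient of at most

$$
\frac{l^2\int_0^R\rho_0'h_0'\,r^{2l}dr}{l\int_0^R|\rho_0'|\,r^{2l+1}dr}\le l\max\frac{|h_0'|}r .
$$

Hence, for each $l\ge2$, there is a mode with $\omega_l^2\le Cl$ which is not orthogonal to $\nabla(r^lY_{lm})$. Discreteness of the spectrum gives $\omega_l\to\infty$. It follows that the frequencies

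$$
\Omega_*=\omega_l/m,\qquad1\le m\le l,\quad l-m\ \text{even}, \tag{5.4}
$$

are dense in $(0,\infty)$. Indeed, given $\Omega>0$, we can take $m$ within distance two of $\omega_l/\Omega$. This $m$ tends to infinity and is smaller than $l$ for large $l$.

### 5.4 The nonlinear equations at resonance

Fix a frequency (5.4), and extend its mode $\chi=y(r)Y_{lm}$ by extending $y$ as a $C^2$ function of compact support. Consider an equilibrium with $\Omega=\Omega_*$. By (5.1), $A$ is bounded above. If $\mathcal E>\mathcal E_0$, then $E\ge\mathcal E_0-Cq$, and (a) holds for small $q$. We may therefore use Lemma 5.

In non-rotating axes, $\int\rho\chi$ is proportional to $e^{im\Omega t}$. Differentiating it twice with the equations of motion gives the exact identity

$$
-m^2\Omega^2\int\rho\chi=\int\big[\rho u_iu_j\,\partial_i\partial_j\chi+p\,\Delta\chi-\rho\nabla\chi\cdot\nabla(\Phi+\Phi_{\rm t})\big]. \tag{5.5}
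$$

We expand (5.5) about the isolated star. The terms of order zero, apart from the tidal term, cancel by hydrostatic balance. The nonlinear terms are estimated as follows.

1) The velocity term is $O(\mathcal T)$.

2) The difference $p-p_0-(h_{0+}/n)\,\delta\rho$ is nonnegative and has integral at most $\mathcal U/n$.

3) The term $\int\delta\rho\,\nabla\chi\cdot\nabla\delta\Phi$ is $O(\mathcal W)$. This follows by writing $\delta\rho=\Delta\delta\Phi/4\pi$ and integrating by parts.

Since $\int\rho_0\nabla\chi\cdot\nabla\delta\Phi=\int\delta\rho\,\Phi_\chi$, the linear pressure and self-gravity terms are

$$
\int\delta\rho\,\Big[\frac{h_{0+}}n\Delta\chi+\nabla h_0\cdot\nabla\chi-\Phi_\chi\Big].
$$

By (5.3), the bracket equals $-\omega_l^2\chi$ for $r<R$. For $r>R$ it differs from $-\omega_l^2\chi$ by a Lipschitz function which vanishes at $r=R$. This difference is at most $C|h_0|$, so it contributes $O(\mathcal U)$.

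Collecting the terms and using Lemma 5, we obtain

$$
(\omega_l^2-m^2\Omega^2)\int\delta\rho\,\chi=-\int\rho_0\nabla\chi\cdot\nabla\Phi_{\rm t}+O\big(\mathcal D+q\sqrt{\mathcal D}\big). \tag{5.6}
$$

The left side vanishes at $\Omega=\Omega_*$. By the multipole expansion, the first term on the right is

$$
\frac{4\pi q\,Y_{lm}(\mathbf e_1)}{(2l+1)A^{l+1}}\int\rho_0\,\nabla\chi\cdot\nabla\big(r^l\,\overline{Y_{lm}}\big).
$$

The integral is nonzero by the choice of the mode, and $Y_{lm}(\mathbf e_1)\ne0$ because $l-m$ is even. This term therefore has modulus at least $cq$. For small $q$, (5.6) forces $\mathcal D\ge cq$.

Finally, $\delta\Phi$ is harmonic near the companion, so its value and gradient there are $O(\sqrt{\mathcal D})$. Equation (5.1) gives $\Omega^2A^3=1+O(q+\sqrt{\mathcal D})$. Consequently,

$$
E-E_{\rm K}=\mathcal E+O\big(q^2+q\sqrt{\mathcal D}\big)\ge c\,\mathcal D-Cq^2\ge c_*q .
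$$

This completes the proof of Theorem 2. ∎

## §6. Discussion and Summary

### 6.1 Discussion

Theorem 1 shows that the turning point marks the onset of instability only within the class of ellipsoidal perturbations. When all harmonics are admitted, no interval of an irrotational ellipsoidal sequence is stable. This includes identical stars and arbitrarily large separations. The proof also shows that $Q$ is singular somewhere in every interval. The linearized equilibrium equations thus have a kernel at a dense set of separations.

Theorem 2 concerns the critical polytropic index of Ref. [1]. Fix $0<n<3$ and a range of orbital frequencies, and let the companion be sufficiently light. An exact sequence then has three possibilities in this range:

1) Its angular momentum increases somewhere.

2) It breaks off or leaves the class of §5.1.

3) Its energy exceeds the Kepler value by an amount of order $q$, instead of the order $q^2$ of an ordinary tide.

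For a sufficiently light companion, therefore, no index $n<3$ gives a monotone sequence with ordinary tides all the way to mass overflow.

These results have definite limits. Theorem 1 is a linear result for inviscid incompressible stars with quadrupole interaction. Its lower bound on the growth rate is exponentially small, and we expect the actual rates and window widths to be exponentially small as well. An inspiral may pass through the windows with little effect.

Theorem 2 is an obstruction, and it does not construct exact solutions. Its threshold $q_*$ depends on the resonance, and it does not cover compressible stars of comparable mass. It therefore does not contradict the value $n_{\rm cr}\approx0.7$ obtained for identical stars at finite angular resolution. Whether exact compressible sequences of comparable masses also have dense turning points remains open here.

### 6.2 Summary

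We have proved that irrotational Roche-Riemann and Darwin-Riemann ellipsoids of every mass ratio are dynamically unstable on an open dense set of separations. Each interval contains at least $c\sqrt l$ instability windows of each large degree $l$.

For every polytrope with $0<n<3$ and a light companion, we have also proved that the exact equations have an energy gap at a dense set of orbital frequencies. This gap prevents a sequence with ordinary tides from crossing these frequencies with decreasing angular momentum.
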